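\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repmain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\saw}[1]{\left(\!\left(#1\right)\!\right)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rad}{rad}

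\title{The rho invariant of an arbitrary Dehn surgery on a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casson and Gordon, Cimasoni and Florens, and Toffoli expressed the Atiyah-Patodi-Singer rho invariant of a Dehn surgery through signatures of the surgery link, under restrictions on the link, the framing or the representation. We prove a formula for every colored link, every rational framing and every compatible colored $U(1)$-representation. Its terms are the signature of a Hermitian form read off from a C-complex, elementary functions of the linking matrix, and Dedekind-Rademacher sums. The form extends that of Cimasoni and Florens to representations that are trivial on some meridians. Along the way, we extend Toffoli's cut-and-paste formula to $U(1)$-representations that are singular along links in $3$-manifolds.
\end{abstract}
\maketitle

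\section{Introduction}

The Atiyah-Patodi-Singer rho invariant assigns a real number $\rho_\alpha(N)$ to a closed oriented $3$-manifold $N$ with a \emph{character} $\alpha\colon H_1(N;\Z)\to U(1)$. For characters of finite order it is, up to sign, the Casson-Gordon invariant. One would like to read it off from any description of $N$ as the surgery $S_L(r)$ on a link $L=K_1\cup\dots\cup K_k\subseteq S^3$ with framing $r\in\Q^k$.

Let $L$ be oriented and $n$-colored by a surjection $c\colon\{1,\dots,k\}\to\{1,\dots,n\}$, and let $L_s$ be the sublink of color $s$. A point $\omega\in\T^n:=U(1)^n$ has an \emph{associated} character $\alpha$ of the exterior $X_L$, which sends the meridian of $K_i$ to $\omega_{c(i)}$. The framing is \emph{compatible} if $\alpha$ extends to $S_L(r)$. When all components have different colors, every character of $S_L(r)$ arises in this way. On $\T^n_*:=(U(1)\sm\{1\})^n$ we have the multivariable signature $\sigma_L$ of Cimasoni and Florens \cite{cf}. Formulas for $\rho_\alpha(S_L(r))$ in terms of $\sigma_L(\omega)$, with $\omega\in\T^n_*$, are known in the following cases:
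\begin{enumerate}[(a)]
\item $r$ is integral and the $\omega_s$ are roots of unity of one and the same order (Casson and Gordon \cite[Lemma 3.1]{cg} for $n=1$, Cimasoni and Florens \cite[Theorem 6.7]{cf});
\item $r$ is integral and $\lk(L_s,L_t)=0$ for all $s\ne t$ (Toffoli \cite[Theorem 4.24]{tof});
\item $r$ is rational and $\lk(K_i,L_s)=0$ whenever $s\neq c(i)$ (Toffoli \cite[Theorem 4.31]{tof}).
\end{enumerate}
Toffoli also indicates how to treat rational framings case by case for the characters in (a). Some further characters can be reached by replacing $L$ with a cable, as in the work of Gilmer \cite[Theorem 3.6]{gilmer} and Davis \cite{davis}.

Our main result removes all these restrictions, including the condition $\omega\in\T^n_*$. Let $\Lambda_r=(\Lambda_{ij})$ be the linking matrix of $L$, with $\Lambda_{ii}=r_i$. Write $r_i=p_i/q_i$ in lowest terms with $q_i>0$, and $\omega_s=e^{2\pi i\theta_s}$ with $\theta_s\in[0,1)$. Let $\saw{x}$ be $x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $0$ for $x\in\Z$. We set
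\[
h_s:=\sum_{c(i)=c(j)=s}\Lambda_{ij},\qquad \varphi_i:=\sum_{j\ne i}\Lambda_{ij}\theta_{c(j)},
\]
\begin{equation}\label{eqb}
b_L(\omega,r):=-2\sum_{s=1}^n h_s\theta_s(1-\theta_s)+4\sum_{s<t}\lk(L_s,L_t)\saw{\theta_s}\saw{\theta_t},
\end{equation}
and we consider the following difference of Dedekind-Rademacher sums:
\begin{equation}\label{eqd}
d(p,q;x,y):=\sum_{a=0}^{q-1}\left[\saw{\frac{a+y}{q}}\saw{p\,\frac{a+y}{q}+x}-\saw{\frac aq}\saw{\frac{pa}{q}}\right].
\end{equation}
The remaining ingredient is a Hermitian form $H_{\omega,r}$, defined for all $\omega\in\T^n$ (Definition~\ref{defform}). It is given by linking numbers in $S^3$ of cycles on $S\cup L''$, where $L''$ is the sublink on whose meridians $\alpha$ is trivial and $S$ is a C-complex for the rest of $L$. We write $\sigma_L(\omega,r)$ for its signature. For $\omega\in\T_*^n$ this is just $\sigma_L(\omega)$.

\begin{repmain}
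Let $L$ be any $n$-colored link, let $\omega\in\T^n$, and let $\alpha$ be the associated character. For every compatible rational framing $r$, we have
\[
\rho_\alpha(S_L(r))=-\sigma_L(\omega,r)+\sign\Lambda_r+b_L(\omega,r)-4\sum_{i=1}^k d(p_i,q_i;\varphi_i,\theta_{c(i)}).
\]
If the C-complex is connected, the nullity of $H_{\omega,r}$ is $\dim H_1(S_L(r);\C_\alpha)$.
\end{repmain}

The $i$-th summand of the last sum vanishes when $r_i$ is an integer, and the formulas (a)--(c) are special cases (Remark~\ref{remrecover}). The new form cannot be avoided: outside $\T_*^n$, the rho invariant is not determined by $\omega$, $\Lambda_r$ and the Cimasoni-Florens signatures of all sublinks (Example~\ref{exbor}). Nor is there a formula of this shape for non-abelian representations (Proposition~\ref{propnonab}).

The form $H_{\omega,r}$ is related to the \emph{slope} of Degtyarev, Florens and Lecuona. They compute the slope from a C-complex when $L''$ is a knot that has linking number zero with each color, so that it can be taken disjoint from $S$ \cite{dflconc}. Proposition~\ref{proplag} does this, for unitary characters, with any number of components and any linking numbers.

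Toffoli's method is a cut-and-paste formula, which requires the representation to extend over the piece that is pasted in. His hypotheses on linking numbers guarantee such an extension over simple pieces. We instead allow characters to be singular, and define a rho invariant $\rho_\alpha(N,J)$ for any character $\alpha$ of the complement of a framed link $J\subseteq N$. The cut-and-paste formula holds for this invariant, and now the required extension always exists (Theorem~\ref{theocut}). We prove the surgery formula in this generality, so that some components of $L$ may be left unfilled (Theorem~\ref{theorel}).

\begin{remark*}
Manifolds are smooth, compact and oriented, and links are oriented. We regard characters as flat Hermitian line bundles whenever they have to be glued.
\end{remark*}

\subsubsection*{Outline of the paper}
Section 2 collects the results that we quote. Section 3 treats singular characters and the cut-and-paste formula. In Section 4 we construct $H_{\omega,r}$ and prove the surgery formula, first for integral and then for rational framings.

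\section{Twisted signatures and rho invariants}

Section~\ref{ssrho} lists the properties of the rho invariant that we need, Section~\ref{sswall} the gluing formulas, and Section~\ref{ssded} the properties of the sums \eqref{eqd}. Our sign conventions are those of \cite{tof}.

\subsection{Basics on the rho invariant}\label{ssrho}
For a closed odd-dimensional manifold $N$ and a unitary representation $\alpha$ of rank $m$, one sets $\rho_\alpha(N)=\eta_\alpha(N)-m\,\eta(N)$, where $\eta_\alpha$ and $\eta$ are the eta invariants of the twisted and untwisted odd signature operators. If $\alpha$ is a character of an even-dimensional manifold $W$, then
\begin{equation}\label{eqaps}
\rho_\alpha(\partial W)=\sigma(W)-\sigma_\alpha(W),
\end{equation}
where $\sigma_\alpha$ is the signature with coefficients in the local system $\C_\alpha$ \cite[Theorem 2.4]{aps2}.

We call a space $X$ with a character \emph{acyclic} if $H_*(X;\C_\alpha)=0$. A circle bundle is acyclic if $\alpha$ is non-trivial on the fiber. In particular, so is a torus or a solid torus with a non-trivial character. The systematic use of this fact is due to Viro \cite{viro}. The eta invariant is continuous in smooth families of invertible operators \cite[Section 2]{aps3}. By Hodge theory, $\rho_\alpha(N)$ is therefore continuous on the set of characters for which $N$ is acyclic.

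We need three values. A circle with holonomy $e^{2\pi i\theta}$, $\theta\in(0,1)$, has rho invariant $\pm(1-2\theta)$, with a sign independent of $\theta$ \cite{aps2}. For a closed surface $\Sigma$ and any character, we have
\begin{equation}\label{eqproduct}
\rho_\alpha(\Sigma\times S^1)=0
\end{equation}
by \cite[Lemma 4.2]{cnt}. Finally, the boundary of the disk bundle over $S^2$ with Euler number $e$ is $-L(e,1)$. If $\alpha$ sends its fiber to $e^{2\pi i\theta}$ with $\theta\in(0,1)$, then by \cite[Corollary 2.11]{tof}
\begin{equation}\label{eqlens}
\rho_\alpha(-L(e,1))=\sgn(e)-2e\,\theta(1-\theta).
\end{equation}

\subsection{The Maslov triple index and gluing}\label{sswall}
Let $V_1,V_2,V_3$ be Lagrangians in a complex vector space with a non-degenerate skew-Hermitian form. Their Maslov triple index $\tau(V_1,V_2,V_3)$ is the signature of the Hermitian form
\[
(a_1+a_2,\,b_1+b_2)\mapsto a_1\cdot b_2\qquad(a_i,b_i\in V_i)
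\]
on $(V_1+V_2)\cap V_3$. It is alternating in its three arguments. For a $3$-manifold $X$ with a character, the kernel $V_X^\alpha$ of $H_1(\partial X;\C_\alpha)\to H_1(X;\C_\alpha)$ is Lagrangian for the intersection form. We write $V_X$ for the untwisted kernel.

Let $\partial X_1=-\partial X_0=-\partial X_2=\Sigma$. If $M=M_1\cup_{X_0}M_2$ is a $4$-manifold with a character, where $\partial M_1=X_1\cup X_0$ and $\partial M_2=-X_0\cup X_2$, then Wall's theorem (\cite{wall}, \cite[Theorem 3.7]{tof}) states that
\begin{equation}\label{eqwall}
\sigma_\alpha(M)=\sigma_\alpha(M_1)+\sigma_\alpha(M_2)-\tau(V^\alpha_{X_0},V^\alpha_{X_1},V^\alpha_{X_2}).
\end{equation}
In particular, $\sigma_\alpha$ is additive when $\Sigma$ is empty or acyclic. Toffoli's cut-and-paste formula \cite[Theorem 3.9]{tof} applies to a character of $X_1\cup X_2$ whose restriction to $\Sigma$ has been extended over $X_0$. It reads
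\begin{equation}\label{eqcut}
\begin{gathered}
\rho_\alpha(X_1\cup X_2)=\rho_\alpha(X_1\cup X_0)+\rho_\alpha(-X_0\cup X_2)+C,\\
C=\tau(V^\alpha_{X_0},V^\alpha_{X_1},V^\alpha_{X_2})-\tau(V_{X_0},V_{X_1},V_{X_2}).
\end{gathered}
\end{equation}

\subsection{Dedekind-Rademacher sums}\label{ssded}
Let $\mathfrak s(p,q;x,y)$ be the sum of the first terms in \eqref{eqd}, so that $d(p,q;x,y)=\mathfrak s(p,q;x,y)-\mathfrak s(p,q;0,0)$. These numbers depend only on $x$ and $y$ modulo $1$. Directly from the definition, we have
\begin{equation}\label{eqelem}
\begin{gathered}
d(p+gq,q;x,y)=d(p,q;x+gy,y)\quad\text{for }g\in\Z,\\
d(-p,q;x,-y)=-d(p,q;x,y),\qquad d(p,1;x,y)=0\ \text{ if }py+x\in\Z.
\end{gathered}
\end{equation}
Let $P$ be the $1$-periodic function equal to $x(1-x)$ on $[0,1]$, let $B_2:=\frac16-P$, and let $\delta$ be the indicator function of $\Z$. Rademacher's reciprocity law \cite{rad} states that, for coprime $p,q>0$ and $x,y\in\R$,
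\begin{multline*}
\mathfrak s(p,q;x,y)+\mathfrak s(q,p;y,x)=-\tfrac14\delta(x)\delta(y)+\saw x\saw y\\
+\tfrac12\Big(\tfrac pqB_2(y)+\tfrac1{pq}B_2(py+qx)+\tfrac qpB_2(x)\Big).
\end{multline*}
Subtracting the case $x=y=0$, we find that for $py+qx\in\Z$
\begin{multline}\label{eqrec}
4d(p,q;x,y)+4d(q,p;y,x)\\=1-\delta(x)\delta(y)+4\saw x\saw y-\tfrac{2p}qP(y)-\tfrac{2q}pP(x).
\end{multline}

\section{The cut-and-paste formula for singular characters}

In Section~\ref{sssig} we extend \eqref{eqaps} to characters defined away from an immersed surface. We use this in Section~\ref{sssing} to define $\rho_\alpha(N,J)$, and we prove its cut-and-paste formula in Section~\ref{sscut}.

\subsection{A signature theorem}\label{sssig}

\begin{definition}
A \emph{configuration} $(W,F,\alpha)$ consists of a $4$-manifold $W$, a properly immersed surface $F\subseteq W$ whose only singularities are transverse interior double points, a framing of the link $\partial F\subseteq\partial W$, and a character $\alpha$ of $W\sm F$ that is non-trivial on every meridian of $F$.
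\end{definition}

Let $F_i$ be the components of the abstract surface, and let $e_i$ be the normal Euler number of $F_i$ relative to the framing. The \emph{angle} of $F_i$ is the number $\theta_i\in(0,1)$ such that $\alpha$ sends its meridian to $e^{2\pi i\theta_i}$. A double point $x$ has a sign $\eps_x$ and two angles $\theta_x,\theta_x'$. Writing $W_F$ for the exterior of $F$, we set
\[
b(F,\alpha):=-2\sum_ie_i\theta_i(1-\theta_i)+\sum_x\eps_x(1-2\theta_x)(1-2\theta'_x),
\]
\[
I(W,F,\alpha):=\sigma(W)-\sigma_\alpha(W_F)+b(F,\alpha).
\]
Reversing the orientations of both $W$ and $F$ preserves the angles and changes the sign of $I$.

The number $I$ is additive when configurations are glued along boundary components, matching the framed links and the characters. This is clear for $b$, and for $\sigma(W)$ it is Novikov additivity. For $\sigma_\alpha(W_F)$ it follows from \eqref{eqwall}, since the exteriors are glued along a link exterior with acyclic boundary. Inserting a product collar, we see that $I$ is also unchanged when two boundary components of one configuration are glued to each other.

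For embedded surfaces and characters of finite order, the next result is essentially Rokhlin's formula \cite{rokhlin,cg}. For rational angles, the double point term is implicit in \cite[Theorem 6.7]{cf}.

\begin{theorem}\label{theosig}
If $(W,F,\alpha)$ is a configuration with $\partial F=\emptyset$, then $\rho_\alpha(\partial W)=I(W,F,\alpha)$.
\end{theorem}

\begin{proof}
Set $D(W):=I(W,F,\alpha)-\rho_\alpha(\partial W)$, and let $Z$ be a regular neighborhood of $F$. By Novikov additivity and \eqref{eqaps} applied to $W_F$, we have
\begin{equation}\label{eqD}
D(W)=\sigma(Z)+b(F,\alpha)-\rho_\alpha(\partial Z).
\end{equation}

\emph{Step 1: embedded surfaces.} Suppose that $F$ has no double points. The right-hand side of \eqref{eqD} is a sum over the components of $F$, so we may assume that $F$ is connected, with Euler number $e$ and angle $\theta$. Then $\partial Z$ is the union of $X_1=F^\circ\times S^1$ and a solid torus $X_2$, where $F^\circ$ is $F$ minus an open disk. The curve $\partial F^\circ\times\{1\}$ is null-homologous in $X_1$. Hence $\alpha$ extends over the solid torus $X_0=D^2\times S^1$ having this curve as meridian, and $V_{X_0}=V_{X_1}$. As $\partial X_1$ is acyclic, the term $C$ in \eqref{eqcut} vanishes. By \eqref{eqproduct} and \eqref{eqlens},
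\[
\rho_\alpha(\partial Z)=\rho_\alpha(F\times S^1)+\rho_\alpha(-L(e,1))=\sgn(e)-2e\,\theta(1-\theta).
\]
Thus $D(W)=0$.

\emph{Step 2: a model.} Let $\theta,\theta'\in(0,1)\cap\frac1m\Z$. Let $Q(\theta,\theta')$ be the configuration in $S^2\times S^2$ made of $m$ spheres $\{*\}\times S^2$ of angle $\theta$ and $m$ spheres $S^2\times\{*\}$ of angle $\theta'$. Its Euler numbers vanish, and it has $m^2$ positive double points. Its exterior is a product of two $m$-holed spheres. Their twisted homology is concentrated in degree $1$. By \eqref{eqaps} and the value for the circle, their twisted signatures are $\pm m(1-2\theta)$ and $\pm m(1-2\theta')$. By the K\"unneth theorem, the twisted signature of the product is $\kappa\, m^2(1-2\theta)(1-2\theta')$ for a universal sign $\kappa$ (compare the generalized Hopf links of \cite{dflsplice}). Hence
\[
D(Q(\theta,\theta'))=(1-\kappa)\,m^2(1-2\theta)(1-2\theta').
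\]

\emph{Step 3: rational angles.} Suppose that all angles of $F$ lie in $\frac1m\Z$. Take the disjoint union of $m^2$ copies of $(W,F,\alpha)$ and, for each double point $x$ of $F$, one copy of $-\eps_xQ(\theta_x,\theta'_x)$. The double points of this union can be grouped in pairs with equal angles and opposite signs. Small balls around the two points of a pair form configurations that differ only by orientation, so their values of $I$ add up to $0$. Remove the two balls and glue the new boundary spheres to each other. By additivity, this does not change $I$, and it does not change the boundary. Once this is done for all pairs, the surface is embedded. Step 1 gives $m^2D(W)=\sum_x\eps_xD(Q(\theta_x,\theta'_x))$, that is,
\[
D(W)=(1-\kappa)\sum_x\eps_x(1-2\theta_x)(1-2\theta'_x).
\]
Apply this to two lines in $\C P^2$ with angles $\frac13$ and $\frac23$. Their complement has the homotopy type of a circle, so the left-hand side is $1-0-\frac89-\frac19=0$. The right-hand side is $-\frac19(1-\kappa)$. Hence $\kappa=1$, and $D(W)=0$ whenever the angles are rational.

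\emph{Step 4: arbitrary angles.} Let $U$ be the set of characters of $\partial Z$ that are non-trivial on all meridians. Each of them defines a configuration in $Z$. The manifold $\partial Z$ is a union, along tori, of circle bundles whose fibers are meridians. It is therefore acyclic for every character in $U$, and the right-hand side of \eqref{eqD} is continuous on $U$. By Step 3 it vanishes on characters of finite order. These are dense in $U$, which is open in a compact abelian Lie group. Hence it vanishes on all of $U$.
\end{proof}

\subsection{The rho invariant of a singular character}\label{sssing}
Let $J$ be a framed link in a closed $3$-manifold $N$, and let $\alpha$ be a character of $N\sm J$. A component of $J$ on whose meridian $\alpha$ is trivial will always be erased, and $\alpha$ extended over it.

\begin{definition}
We set $\rho_\alpha(N,J):=I(W,F,\alpha)$, where $(W,F,\alpha)$ is any configuration with boundary $(N,J,\alpha)$.
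\end{definition}

Two such configurations glue to a closed one, so by Theorem~\ref{theosig} the choice does not matter. The same theorem gives $\rho_\alpha(N,\emptyset)=\rho_\alpha(N)$. It remains to show that a configuration exists.

For an $n$-colored link $L$ and $\omega\in\T^n$, we denote from now on by $L'$ the union of the $L_s$ with $\omega_s\ne1$, by $\omega'$ the tuple of these $\omega_s$, and by $L''$ the rest of $L$.

\begin{construction}\label{constr}
Let $r$ be an integral framing on $L$, and let $A\subseteq\{1,\dots,k\}$ contain the indices of all components of $L''$. Suppose that the character $\alpha$ associated to $\omega$ is trivial on the framed longitude of $K_i$ for all $i\in A$. Let $N$ be the result of surgery on these $K_i$, and let $J\subseteq N$ consist of the other components.

Choose embedded surfaces in $D^4$ bounded by the sublinks $L_s\subseteq L'$ and meeting transversally in double points. Call their union $F^0$. Let $W$ be $D^4$ with $2$-handles attached along the $K_i$, $i\in A$, and let $F$ be the union of $F^0$ and the cores of those handles that are attached along $L'$. The group $H_1(D^4\sm F^0;\Z)$ is free on the meridians, so $\alpha$ extends to $D^4\sm F^0$. It extends further to $W\sm F$, because each handle kills only a framed longitude. Thus $(W,F,\alpha)$ is a configuration with boundary $(N,J,\alpha)$.
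\end{construction}

By the Lickorish-Wallace theorem and general position, every triple $(N,J,\alpha)$ with $N$ connected arises in this way, with all components of $L$ colored differently. Hence $\rho_\alpha(N,J)$ is always defined.

\subsection{The cut-and-paste formula}\label{sscut}
If a $3$-manifold $X$ contains a link $J$ in its interior and $\alpha$ is a character of $X\sm J$, we let $V^\alpha_X$ be the kernel of $H_1(\partial X;\C_\alpha)\to H_1(X\sm J;\C_\alpha)$, with the erasing convention above. The untwisted kernel $V_X$ does not involve $J$.

\begin{theorem}\label{theocut}
Let $X_0,X_1,X_2$ be $3$-manifolds with $\partial X_1=-\partial X_0=-\partial X_2=\Sigma$. Let $J_1\subseteq X_1$ and $J_2\subseteq X_2$ be framed links, possibly empty, and let $\alpha$ be any character of $(X_1\cup X_2)\sm(J_1\cup J_2)$. Then $\alpha|_\Sigma$ extends to the complement of some framed link $J_0\subseteq X_0$. For every such link and extension,
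\[
\rho_\alpha(X_1\cup X_2,J_1\cup J_2)=\rho_\alpha(X_1\cup X_0,J_1\cup J_0)+\rho_\alpha(-X_0\cup X_2,-J_0\cup J_2)+C,
\]
with $C$ as in \eqref{eqcut}.
\end{theorem}

\begin{proof}
Choose $J_0$ so that its components generate $H_1(X_0;\Z)$. Suppose that a class in $H_1(\Sigma;\Z)$ bounds a chain in $X_0\sm J_0$. The class of this chain in $H_2(X_0,\Sigma;\Z)\cong\operatorname{Hom}(H_1(X_0;\Z),\Z)$ is zero, and hence so is its boundary. Thus $H_1(\Sigma;\Z)$ injects into $H_1(X_0\sm J_0;\Z)$, and $\alpha$ extends because $U(1)$ is divisible.

For the formula, we use the cobordism from Toffoli's proof of \eqref{eqcut}. Let $M$ be obtained by gluing $[0,1]\times(X_1\cup X_0)$ to $[0,1]\times(-X_0\cup X_2)$ along $\{1\}\times X_0$. The cylinders over the links form a union $F$ of disjoint annuli with relative Euler number $0$, so $b(F,\alpha)=0$. By definition, the left-hand side of the formula minus the two rho invariants on the right equals $\sigma(M)-\sigma_\alpha(M_F)$. Products with an interval have vanishing intersection forms, so \eqref{eqwall} gives $\sigma(M)=-\tau(V_{X_0},V_{X_1},V_{X_2})$. In $M_F$ the tori around the links are acyclic. They contribute nothing to the symplectic space, and by Mayer-Vietoris the pieces attached along them do not change the three kernels. Hence \eqref{eqwall} also gives $\sigma_\alpha(M_F)=-\tau(V^\alpha_{X_0},V^\alpha_{X_1},V^\alpha_{X_2})$.
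\end{proof}

\section{Signatures of links and rho invariants}

We define $H_{\omega,r}$ in Section~\ref{ssform}, and show in Section~\ref{sslag} that it determines the Lagrangian $V^\alpha_{X_L}$. Sections~\ref{ssint} and~\ref{ssrat} contain the proof of the surgery formula. Section~\ref{ssex} gives examples and discusses non-abelian representations.

Throughout, $L=L'\cup L''$ is an $n$-colored link, $\alpha$ is associated to $\omega\in\T^n$, and $r\in\Q^k$. On the boundary torus $T_j\subseteq\partial X_L$ of $K_j$ we have the meridian $\mu_j$, the zero-framed longitude $\lambda_j^0$, and the class $\lambda_j:=\lambda^0_j+r_j\mu_j$. They satisfy $\mu_j\cdot\lambda_j=-1$. Linking and intersection numbers of complex cycles are linear in the first variable and antilinear in the second.

\subsection{A Hermitian form for all characters}\label{ssform}
Let $S=\bigcup S_s$ be a \emph{C-complex} for $L'$, that is, a union of Seifert surfaces $S_s$ for the $L_s\subseteq L'$ that meet only in clasps and have no triple points \cite{cf}. It need not be connected, and it is empty if $L'$ is. We assume that $L''$ meets $S$ transversally and away from the clasps. We call the points of $S\cap L''$ \emph{junctions}.

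Choose a spine of each $S_s$ that contains the clasps of $S_s$ as terminal segments, contains its junctions as univalent vertices, and otherwise lies in the interior. The union of these spines is a graph $G$, and $G\subseteq S$ is a homotopy equivalence. So is the inclusion of $\Gamma:=G\cup L''$ in $S\cup L''$. We may assume the following local models.
\begin{itemize}
\item Near a clasp, $S_s=\{z=0,\ y\le1\}$ and $S_t=\{x=0,\ y\ge-1\}$, with positive normals $\partial_z$ and $\partial_x$, and $G$ is the $y$-axis.
\item Near a junction, $S_s=\{z=0\}$ with positive normal $\partial_z$, the link $L''$ is the $z$-axis, and $G$ is the non-negative $x$-axis. The vectors $\partial_x,\partial_y$ and the direction of $L''$ form a positive frame.
\end{itemize}

Let $\nu_s$ be a vector field supported near $S_s$, positively transverse to $S_s$ and tangent to the other surfaces. In the models we take it to be a multiple of the stated normal, equal to that normal close to $S_s$. Near $L''$ it vanishes outside the models. Let $f$ be a vector field supported near $L''$ and tangent to $S$, which gives the zero framing along $L''$ and equals $\partial_y$ near $L''$ in each junction model.

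Fix a small $\epsilon_0>0$. For a choice $\eps=(\eps_s)$ of a sign for each color of $L'$, let $i^\eps$ be the time-$\epsilon_0$ flow of $f+\sum_s\eps_s\nu_s$. Then $i^\eps(\Gamma)$ is disjoint from $\Gamma$. On $G$, the map $i^\eps$ is the usual push-off into $S^3\sm S$. It sends each $K_j\subseteq L''$ onto a zero-framed parallel $K_j^*$ that does not depend on $\eps$.

A class $\xi\in H_1(S\cup L'';\C)=H_1(\Gamma;\C)$ has a coefficient on each arc of $L''\sm S$, the arcs being oriented as $L''$. At a junction $v\in S_s$, let $\xi_v^+$ and $\xi_v^-$ be the coefficients on the positive and negative side of $S_s$. We set
\[
E_\omega:=\{\xi\in H_1(S\cup L'';\C)\mid \xi_v^-=\omega_s\,\xi_v^+\text{ for all $s$ and all junctions }v\in S_s\}.
\]
Fix a base arc on each $K_j\subseteq L''$, and let $\xi_j$ be the coefficient of $\xi$ on it. Let $B$ be the set of $j$ with $K_j\subseteq L''$ and $\alpha(\lambda_j^0)=1$. Going once around $K_j\subseteq L''$ multiplies the coefficient of $\xi\in E_\omega$ by $\alpha(\lambda_j^0)^{\pm1}$. Hence $\xi$ vanishes on $K_j$ unless $j\in B$.

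Finally, we define weights
\[
w_s^{\pm}:=\frac1{1-\omega_s^{\pm1}},\qquad w^\eps:=\prod_sw_s^{\eps_s},
\]
which satisfy
\begin{equation}\label{eqw}
w_s^++w_s^-=1,\qquad w_s^-+\omega_sw_s^+=0,\qquad\overline{w^\eps}=w^{-\eps}.
\end{equation}
In particular, for $\xi\in E_\omega$ and a junction $v\in S_s$,
\begin{equation}\label{eqkey}
\sum_\eps w^\eps\,\xi_v^{-\eps_s}=w_s^+\xi_v^-+w_s^-\xi_v^+=0.
\end{equation}

\begin{definition}\label{defform}
For $\xi,\zeta\in E_\omega$, we set
\[
H_{\omega,r}(\xi,\zeta):=\sum_\eps w^\eps\lk(i^\eps\xi,\zeta)+\sum_{j\in B}r_j\,\xi_j\overline{\zeta_j}.
\]
\end{definition}

\begin{lemma}
The form $H_{\omega,r}$ is Hermitian.
\end{lemma}

\begin{proof}
We may assume $r=0$. The inverse $j^\eps$ of $i^{-\eps}$ is the time-$\epsilon_0$ flow of $-f+\sum\eps_s\nu_s$. By \eqref{eqw},
\[
\overline{H_{\omega,0}(\zeta,\xi)}=\sum_\eps w^\eps\lk(\xi,i^{-\eps}\zeta)=\sum_\eps w^\eps\lk(j^\eps\xi,\zeta).
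\]
Rotate $f$ to $-f$ about $L''$, through fields $f_t$ ($0\le t\le\pi$) tangent to $S$, with $f_t=\sin t\,\partial_x+\cos t\,\partial_y$ at every junction. This is possible by the orientation condition in the model. We obtain an isotopy from $i^\eps$ to $j^\eps$.

Away from the junctions, the moving copy of $\Gamma$ stays disjoint from $\Gamma$. Near a junction $v\in S_s$, it is the translate of $\Gamma$ by $\epsilon_0(\sin t,\cos t,\eps_s)$. This translate meets $\Gamma$ exactly once: at $t=\pi/2$, the image of $(0,0,-\eps_s\epsilon_0)\in L''$ crosses the edge of $G$. The coefficient of $\xi$ at that point is $\xi_v^{-\eps_s}$, and the sign of the crossing does not depend on $\eps$. Hence
\[
\lk(i^\eps\xi,\zeta)-\lk(j^\eps\xi,\zeta)=\sum_s\sum_{v\in S_s}\xi_v^{-\eps_s}\,\overline{u_v},
\]
where $u_v$ is the coefficient of $\zeta$ on the suitably oriented edge of $G$ at $v$. By \eqref{eqkey}, the weighted sum of these differences is zero.
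\end{proof}

We set $\sigma_L(\omega,r):=\sign H_{\omega,r}$. On the subspace $H_1(S;\C)\subseteq E_\omega$, the form $H_{\omega,r}$ is the Cimasoni-Florens form $\sum_\eps\prod_s(1-\overline\omega_s^{\,\eps_s})\lk(i^\eps\xi,\zeta)$ divided by $\prod_s|1-\omega_s|^2$, a normalization also used in \cite{dflconc}. The signature of this restriction is therefore $\sigma_{L'}(\omega')$, which we take to be $0$ if $L'$ is empty.

\subsection{The canonical Lagrangian of the link exterior}\label{sslag}
We trivialize $\C_\alpha$ over $S^3\sm S$, so that a flat section equal to $u$ on the positive side of $S_s$ equals $\omega_su$ on the negative side. (The opposite holonomy convention conjugates the local system, which affects no signature, Maslov index or dimension below.) Complex cycles in $S^3\sm(S\cup L'')$ thus become twisted cycles in $S^3\sm L$.

The torus $T_j$ is acyclic unless $j\in B$. For $j\in B$, we use on it the flat section that equals $1$ near the base arc. Then $H_1(\partial X_L;\C_\alpha)$ has the basis $\{\mu_j,\lambda_j\}_{j\in B}$. Let $\MM$ and $\LL_r$ be the Lagrangians spanned by the $\mu_j$ and by the $\lambda_j$.

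\begin{proposition}\label{proplag}
Let $Y$ be the space of pairs $(\xi,m)\in E_\omega\oplus\C^B$ such that
\[
H_{\omega,r}(\xi,\zeta)=\sum_{j\in B}m_j\overline{\zeta_j}\qquad\text{for all }\zeta\in E_\omega.
\]
\begin{enumerate}[(i)]
\item $V^\alpha_{X_L}$ is the image of $Y$ under $\Psi(\xi,m):=\sum_{j\in B}(\xi_j\lambda_j-m_j\mu_j)$.
\item $\sigma_L(\omega,r)=\sigma_{L'}(\omega')+\tau(\MM,\LL_r,V^\alpha_{X_L})$. In particular, $\sigma_L(\omega,r)$ is independent of all choices.
\item If $r$ is compatible and $S$ is connected or empty, then $H_{\omega,r}$ has nullity $\dim H_1(S_L(r);\C_\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=H_{\omega,r}$ and $V=V^\alpha_{X_L}$. For $\xi\in E_\omega$, consider the cycle $\hat\xi:=\sum_\eps w^\eps i^\eps\xi$. Near a junction $v\in S_s$, the coefficient of $i^\eps\xi$ on the segment $|z|\le\epsilon_0$ of $K_j^*$ is $\xi_v^{-\eps_s}$. By \eqref{eqkey}, this segment does not occur in $\hat\xi$. Hence $\hat\xi$ is a cycle in $S^3\sm(S\cup L'')$. We claim that
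\begin{equation}\label{eqhat}
[\hat\xi]=\sum_{j\in B}\xi_j\lambda_j^0\quad\text{in }H_1(S^3\sm L;\C_\alpha).
\end{equation}

Since $\sum_\eps w^\eps=1$ and $\xi\in E_\omega$, the two sides agree as twisted chains on the curves $K_j^*$, outside the segments just mentioned. To treat the part of $\hat\xi$ coming from $G$, cut $G$ at the midpoints of the clasps into graphs $G_s\subseteq S_s$. In the clasp model, $G_s$ gets the half $y\le0$ and $G_t$ the half $y\ge 0$. Let $\eps_s=+1$, and let $\eps'$ differ from $\eps$ only at $s$. The time-$\epsilon_0$ flows of
\[
f+a\,\nu_s+\sum_{t\ne s}\eps_t\nu_t,\qquad -1\le a\le 1,
\]
sweep out a strip from $i^{\eps'}(G_s)$ to $i^\eps(G_s)$. By the local models, this strip misses $L$, and it meets $S$ only at $a=0$, in $S_s$. Over an edge on which $\xi$ has coefficient $u$, give the strip the flat section equal to $w^\eps u$ for $a>0$. For $a<0$ this section equals $\omega_sw^\eps u=-w^{\eps'}u$, by \eqref{eqw}.

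Summing over all edges, all $s$ and all such $\eps$, we get a twisted $2$-chain. Its boundary consists of the part of $\hat\xi$ coming from $G$, and of short arcs over the vertices of the $G_s$. The difference of the two sides of \eqref{eqhat} is therefore represented by a twisted cycle supported in these arcs. Over a junction, the arc is the above segment of $K_j^*$. Over any other vertex, including the midpoint of a clasp, the arcs lie in a small ball disjoint from $L$. So the cycle is supported in a disjoint union of contractible subsets of $S^3\sm L$, and \eqref{eqhat} follows.

(i) By Alexander duality, linking numbers give a non-singular pairing between $H_1(S^3\sm(S\cup L'');\C)$ and $H_1(S\cup L'';\C)$. Let $\mu_v^\pm$ be meridians of $L''$ on the two sides of a junction $v\in S_s$. By the definition of $E_\omega$, its annihilator is spanned by the classes $\omega_s\mu_v^--\mu_v^+$. Each of them vanishes in $H_1(S^3\sm L;\C_\alpha)$, as one sees by sliding $\mu_v^+$ through $S_s$. For $(\xi,m)\in Y$, the cycle
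\[
\hat\xi+\sum_{j\in B}(r_j\xi_j-m_j)\mu_j
\]
lies in this annihilator. By \eqref{eqhat}, we get $\Psi(Y)\subseteq V$.

We now count dimensions. Let $\pi\colon E_\omega\to\C^B$ be the map $\xi\mapsto(\xi_j)$. Its kernel is $E_0:=H_1(S;\C)$. Set $R:=E_0\cap\rad H$. The space $Y$ is the kernel of a linear map from $E_\omega\oplus\C^B$ to the antidual of $E_\omega$, and the annihilator of the image of this map is $R$. Hence $\dim Y=|B|+\dim R$. The kernel of $\Psi|_Y$ is $R\oplus0$, so $\dim\Psi(Y)=|B|$. This is the dimension of the Lagrangian $V$, and (i) follows.

(ii) The index $\tau(\MM,\LL_r,V)$ is the signature of a form on $V$. Its pullback to $Y$ is
\[
\big((\xi,m),(\zeta,m')\big)\mapsto\Big(-\sum m_j\mu_j\Big)\cdot\Big(\sum\zeta_j\lambda_j\Big)=\sum m_j\overline{\zeta_j}=H(\xi,\zeta).
\]
The projection of $Y$ to $E_\omega$ has image $E_0^\perp$, the orthogonal of $E_0$ for $H$. Thus $\tau(\MM,\LL_r,V)=\sign H|_{E_0^\perp}$. Moreover,
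\[
\sign H=\sign H|_{E_0+E_0^\perp}=\sign H|_{E_0}+\sign H|_{E_0^\perp}.
\]
The first equality holds because, modulo $\rad H$, the space $E_0+E_0^\perp$ is the orthogonal of an isotropic subspace. This proves (ii).

(iii) If $S$ is empty, then $H$ is given by $\Lambda_r$ and the claim is clear. Let $S$ be non-empty and connected. Any element of $\C^B$ determines a chain on $L''$ satisfying the junction conditions, and its boundary bounds in $S$. So $\pi$ is onto.

Both $S_L(r)$ and $X_{L'}$ are obtained from $X_L$ by attaching solid tori, and those with index outside $B$ are acyclic. Their first twisted homology groups are thus the quotients of $H_1(X_L;\C_\alpha)$ by the images of $\LL_r$ and of $\MM$. Hence
\[
\dim H_1(S_L(r);\C_\alpha)-\dim H_1(X_{L'};\C_\alpha)=\dim(\LL_r\cap V)-\dim(\MM\cap V).
\]
The pairs in $Y$ with $m=0$ correspond to $\rad H$. As $\pi$ is onto, those with $\pi(\xi)=0$ correspond bijectively to $\rad(H|_{E_0})$. By (i), the right-hand side is $\dim\rad H-\dim\rad(H|_{E_0})$. Finally, for a connected C-complex the Cimasoni-Florens form has nullity $\dim H_1(X_{L'};\C_\alpha)$ \cite[Proposition 3.4]{cnt}.
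\end{proof}

\begin{remark}
Let $L''$ be a knot with $\alpha(\lambda^0)=1$, and take $r=0$. If some $\xi\in E_\omega$ is orthogonal to $H_1(S;\C)$ and has coefficient $1$ on the base arc, then $V^\alpha_{X_L}$ is spanned by $\lambda^0-H_{\omega,0}(\xi,\xi)\mu$. Otherwise it is spanned by $\mu$. The slope of \cite{dflconc} is thus $H_{\omega,0}(\xi,\xi)$ in the first case and $\infty$ in the second, whatever the linking numbers.
\end{remark}

\subsection{Integral surgery}\label{ssint}
We call $(L,\omega,r,A)$ a \emph{surgery datum} if $A\subseteq\{1,\dots,k\}$ and
\begin{itemize}
\item for $i\in A$, we have $\alpha(p_i\mu_i+q_i\lambda_i^0)=1$, that is, $p_i\theta_{c(i)}+q_i\varphi_i\in\Z$;
\item for $i\notin A$, we have $r_i\in\Z$ and $\omega_{c(i)}\ne1$.
\end{itemize}
Surgery on the $K_i$ with $i\in A$ gives a closed manifold $N$. The other components form a framed link $J\subseteq N$, and $\alpha$ extends to $N\sm J$. Let $\Lambda_{r,A}$ be the principal submatrix of $\Lambda_r$ with indices in $A$.

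\begin{proposition}\label{propint}
For a surgery datum with $r\in\Z^k$, we have
\[
\rho_\alpha(N,J)=-\sigma_L(\omega,r)+\sign\Lambda_{r,A}+b_L(\omega,r).
\]
\end{proposition}

\begin{proof}
We compute $I(W,F,\alpha)$ for the configuration of Construction~\ref{constr}. Clearly $\sigma(W)=\sign\Lambda_{r,A}$. The surface of color $s$ is embedded, so its relative Euler numbers add up to the linking number of $L_s$ with its framed parallel, which is $h_s$. The signs of the double points between colors $s$ and $t$ add up to $\lk(L_s,L_t)$. Colors with $\theta_s=0$ contribute nothing to \eqref{eqb}. Hence $b(F,\alpha)=b_L(\omega,r)$.

Let $M_1$ be the exterior of $F^0$ in $D^4$. By \cite[Proposition 3.5]{cnt}, we have $\sigma_\alpha(M_1)=\sigma_{L'}(\omega')$. Write $W_F=M_1\cup M_2$. Here $M_2$ consists of a $2$-handle for each component of $L''$, and of a product of $D^2$ with an annulus for each surgered component of $L'$. Thus $\sigma_\alpha(M_2)=0$.

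We apply \eqref{eqwall}. The components of $\Sigma$ that lie around $L'$ are acyclic tori, so $H_1(\Sigma;\C_\alpha)=H_1(\partial X_L;\C_\alpha)$. The attaching region gives $V^\alpha_{X_0}=\MM$, and the rest of $\partial M_2$ gives $V^\alpha_{X_2}=\LL_r$. The manifold $X_1$ is the union of $X_L$ and pieces that meet it at most in acyclic tori, so $V^\alpha_{X_1}=V^\alpha_{X_L}$. By Proposition~\ref{proplag}(ii),
\[
\sigma_\alpha(W_F)=\sigma_{L'}(\omega')-\tau(\MM,V^\alpha_{X_L},\LL_r)=\sigma_L(\omega,r).\qedhere
\]
\end{proof}

\subsection{Rational surgery}\label{ssrat}
We pass to rational framings by the classical device of matching the Euclidean algorithm with a reciprocity law.

\begin{theorem}\label{theorel}
For every surgery datum, we have
\[
\rho_\alpha(N,J)=-\sigma_L(\omega,r)+\sign\Lambda_{r,A}+b_L(\omega,r)-4\sum_{i\in A}d(p_i,q_i;\varphi_i,\theta_{c(i)}).
\]
\end{theorem}

\begin{proof}
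We use induction on $\sum_i(q_i-1)$. If this is $0$, the last sum vanishes by \eqref{eqelem}, and Proposition~\ref{propint} applies. Otherwise, pick $i$ with $q:=q_i\ge2$. Write $r_i=g+p/q$ with $g\in\Z$ and $0<p<q$, and set
\[
y:=\theta_{c(i)},\qquad x:=\varphi_i+gy.
\]
Then $py+qx\in\Z$.

Add to $L$ a small meridian circle $K_0$ of $K_i$, with $\lk(K_0,K_i)=1$, a new color and surgery coefficient $-q/p$. Change the coefficient of $K_i$ to $g$. This is an inverse slam-dunk \cite[Section 5.3]{gs}. The new diagram describes the same pair $(N,J)$, through a diffeomorphism that is the identity outside a neighborhood of $K_i$ containing $K_0$. The character keeps its values on the old meridians. As it is trivial on the new framed longitude of $K_i$, it sends the meridian of $K_0$ to $e^{-2\pi ix}$. We obtain a surgery datum with a smaller value of $\sum(q_j-1)$. It suffices to show that the right-hand side of the formula has not changed. We denote by $\Delta$ the new value of a term minus the old one.

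Splitting off the diagonal entry $-q/p$ from the new linking matrix leaves the old one, so
\begin{equation}\label{eq1}
\Delta\sign\Lambda_{r,A}=-1.
\end{equation}
From \eqref{eqb} we get
\begin{equation}\label{eq2}
\Delta b_L=\tfrac{2p}qP(y)+\tfrac{2q}pP(x)-4\saw x\saw y.
\end{equation}
By \eqref{eqelem}, the term $d(p_i,q;\varphi_i,y)=d(p,q;x,y)$ of $K_i$ is replaced by $0$, and $K_0$ contributes $d(-q,p;y,-x)=-d(q,p;y,x)$. The other terms do not change. Hence, by \eqref{eqrec} and \eqref{eq2},
\begin{equation}\label{eq3}
\Delta\Big(-4\sum d\Big)=1-\delta(x)\delta(y)-\Delta b_L.
\end{equation}
In view of \eqref{eq1} and \eqref{eq3}, it remains to prove that $\Delta\sigma_L(\omega,r)=-\delta(x)\delta(y)$. There are four cases.

\emph{Case 1: $x,y\notin\Z$.} Both $K_i$ and $K_0$ lie in $L'$. Add to $S$ a small disk bounded by $K_0$. It meets $S$ in one clasp and misses $L''$, so $E_\omega$ does not change. The push-offs of cycles do not depend on the new sign, and the two new weights add up to $1$. The form is unchanged.

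\emph{Case 2: $x\in\Z$, $y\notin\Z$.} Now $K_0$ lies in $L''$, and its longitude has non-trivial holonomy $e^{2\pi iy}$. All elements of $E_\omega$ vanish on $K_0$, and the form is unchanged.

\emph{Case 3: $x\notin\Z$, $y\in\Z$.} Here $K_i\subseteq L''$ and $\varphi_i\notin\Z$, so before the move all elements of $E_\omega$ vanish on $K_i$. After the move, add to $S$ a small disk bounded by $K_0$. It is disjoint from $S$ and contains a single junction $v$, which lies on $K_i$. Every cycle satisfies $\xi_v^+=\xi_v^-$. The junction condition then forces $\xi_v^\pm=0$, so elements of $E_\omega$ still vanish on $K_i$. The form is unchanged.

\emph{Case 4: $x,y\in\Z$.} Both knots lie in $L''$, and $i\in B$. Place $K_0$ around the base arc of $K_i$, away from $S$. The new space is $E_\omega\oplus\C[K_0]$, and for $\xi,\zeta\in E_\omega$ the new form $\tilde H$ satisfies
\[
\tilde H(\xi,\zeta)=H_{\omega,r}(\xi,\zeta)-\tfrac pq\,\xi_i\overline{\zeta_i},\qquad\tilde H(\xi,K_0)=\xi_i,\qquad\tilde H(K_0,K_0)=-\tfrac qp.
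\]
The map $\xi\mapsto\xi+\frac pq\xi_i[K_0]$ is an isometry from $H_{\omega,r}$ onto the orthogonal of $[K_0]$. The signature therefore drops by $1$.
\end{proof}

\begin{theorem}\label{main}
Let $L$ be any $n$-colored link, let $\omega\in\T^n$, and let $\alpha$ be the associated character. For every compatible rational framing $r$, we have
\[
\rho_\alpha(S_L(r))=-\sigma_L(\omega,r)+\sign\Lambda_r+b_L(\omega,r)-4\sum_{i=1}^k d(p_i,q_i;\varphi_i,\theta_{c(i)}).
\]
If the C-complex is connected, the nullity of $H_{\omega,r}$ is $\dim H_1(S_L(r);\C_\alpha)$.
\end{theorem}

\begin{proof}
Take $A=\{1,\dots,k\}$ in Theorem~\ref{theorel}, and use Proposition~\ref{proplag}(iii).
\end{proof}

\begin{remark}\label{remrecover}
We recover the formulas listed in the introduction as follows. If all colors are different and $\omega\in\T^k_*$, then
\[
b_L(\omega,r)=\sum_{i<j}\Lambda_{ij}-2\sum_{i,j}\Lambda_{ij}(1-\theta_i)\theta_j,
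\]
which gives (a). Case (b) is immediate. In case (c), let $f_i:=-\sum_{j\ne i}\Lambda_{ij}$ be the Seifert framing. Then $\varphi_i=-f_i\theta_{c(i)}$ and $h_s=\sum_{c(i)=s}(r_i-f_i)$. Using \eqref{eqelem}, and comparing with Theorem~\ref{main} for unknots with framings $r_i-f_i$, we obtain Toffoli's expression in terms of lens spaces.
\end{remark}

\begin{remark}
Let all colors be different and all linking numbers be zero. Toffoli's manifold $Y_L$ is then $S_L(0)$, and his identity $\rho_\alpha(Y_L)=-\sigma_L(\omega)$ extends to all of $\T^k$ as $\rho_\alpha(Y_L)=-\sigma_L(\omega,0)$. The extended signature of Cimasoni, Markiewicz and Politarczyk \cite{cmp} differs from $-\rho_\alpha(Y_L)$ by a constant \cite[Section 2.3]{cfp}, and agrees with $\sigma_L$ on $\T_*^k$. For these links it is therefore the signature of $H_{\omega,0}$.
\end{remark}

\subsection{Examples and limits of the formula}\label{ssex}

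\begin{example}
Let $L$ consist of unknots indexed by the vertices of a tree, linked in the standard way as Hopf links along the edges, and all colored differently. Take for $S$ the union of the obvious disks bounded by $L'$. Then $H_1(S\cup L'';\C)$ has the components of $L''$ as a basis, and $E_\omega$ is spanned by those that miss $S$. Hence $\sigma_L(\omega,r)=\sign\Lambda^0$, where $\Lambda^0$ is the principal submatrix of $\Lambda_r$ on the vertices $i$ such that $\omega$ equals $1$ at $i$ and at all its neighbors. Theorem~\ref{main} thus gives a closed formula for every character of every manifold plumbed from spheres along a tree, with rational weights allowed.
\end{example}

\begin{example}\label{exbor}
Let $L$ be the $3$-colored Borromean rings. Their zero surgery is the $3$-torus, so $\sigma_L$ vanishes on $\T^3_*$ by \eqref{eqproduct} and Theorem~\ref{main}. All proper sublinks are trivial. Now let $\omega=(z,1,1)$ with $z\ne1$, and $r=(0,r_2,r_3)$ with $r_2,r_3>0$.

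The knot $K_1$ bounds a genus one surface disjoint from $K_2\cup K_3$. With suitable orientations, it has a basis $\gamma_2,\gamma_3$ with Seifert matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\lk(\gamma_i,K_j)=\delta_{ij}$. In the basis $\gamma_2,\gamma_3,K_2,K_3$,
\[
H_{\omega,r}=\begin{pmatrix}0&(1-z)^{-1}&1&0\\(1-\bar z)^{-1}&0&0&1\\1&0&r_2&0\\0&1&0&r_3\end{pmatrix}.
\]
This is the sum of a hyperbolic plane and $\left(\begin{smallmatrix}r_2&\bar z-1\\z-1&r_3\end{smallmatrix}\right)$. We obtain
\[
\rho_\alpha(S_L(r))=1+\sgn\big(|1-z|^2-r_2r_3\big).
\]
For the trivial link with the same $\omega$ and $r$, the rho invariant is $0$. The linking matrix and the Cimasoni-Florens signatures of all sublinks therefore do not determine it.
\end{example}

Modulo integers, the right-hand side of Theorem~\ref{main} depends only on $\Lambda_r$ and on the restriction of $\alpha$ to $\partial X_L$. This fails already in rank two. Hence no integer-valued signature can lead to a formula of this shape for all unitary representations.

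\begin{proposition}\label{propnonab}
For a knot $K$ and a representation $\beta\colon\pi_1(S_K(0))\to U(2)$, the class of $\rho_\beta(S_K(0))$ in $\R/\Z$ is not determined by the images of the meridian and the longitude.
\end{proposition}

\begin{proof}
Let $K$ be either trefoil, let $N=S_K(0)$, and let $\beta$ map $\pi_1(N)$ onto the dihedral group of order $6$ in $O(2)$. The longitude goes to the identity, and after conjugation the meridian goes to a fixed reflection. The representation $\beta$ is induced from a character $\chi$ of order $3$ of the double cover $\tilde N$. Let $\alpha$ be the character of $N$ of order $2$. For the lifted metric, we have $\eta_\beta(N)=\eta_\chi(\tilde N)$ and $\eta(\tilde N)=\eta(N)+\eta_\alpha(N)$. Hence
\[
\rho_\beta(N)=\rho_\chi(\tilde N)+\rho_\alpha(N)=\rho_\chi(\tilde N)-\sigma_K(-1).
\]
The manifold $\tilde N$ is an integral surgery on the lift of $K$ to the double branched cover $\pm L(3,1)$. As $\chi$ is trivial on the boundary torus of this lift, it extends over the trace of the surgery. By \eqref{eqaps} and \eqref{eqlens}, we get $\rho_\beta(N)\equiv\pm\frac13$ modulo $\Z$. Passing to the mirror image reverses the sign, and $\frac13\not\equiv-\frac13$.
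\end{proof}

\end{document}
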